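\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}

\title{Divisibility bounds for nonbinary codes without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $A_q(n,d)$ denote the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$. We give a short proof of Polak's divisibility theorem, in a stronger form: if $q\ge2$, if $m=d/(qd-(n-1)(q-1))$ is a positive integer, and if $n-d\nmid m(n-1)$, then $A_q(n,d)\le mq^2-q$. The proof is one double count, and the quadratic side condition of the original theorem disappears. It also yields the improved bounds $A_4(11,8)\le59$ and $A_4(12,8)\le236$.

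We then prove Polak's bound $A_5(8,6)\le65$ by hand, using neither a computer nor the classification of Kirkman triple systems.

\section{Introduction}

Write $[q]:=\{1,\dots,q\}$, and let $g(u,v)$ be the number of positions in which two \emph{words} $u,v\in[q]^n$ agree. Put $\lambda:=n-d$. An \emph{$(n,d)_q$-code} is a set $C\subseteq[q]^n$ with $g(u,v)\le\lambda$ for all distinct $u,v\in C$, and $A_q(n,d)$ is the largest size of such a code. We call the positions \emph{columns}. Two classical estimates \cite{MS} are Plotkin's bound
\begin{equation}\label{plotkin}
A_q(n,d)\le\frac{qd}{qd-(q-1)n}\qquad\text{if } qd>(q-1)n,
\end{equation}
and
\begin{equation}\label{shorten}
A_q(n,d)\le qA_q(n-1,d).
\end{equation}
Suppose that
\begin{equation}\label{hyp}
q\ge2,\qquad m:=\frac{d}{qd-(n-1)(q-1)}\ \text{ is a positive integer},\qquad \lambda\nmid m(n-1).
\end{equation}
Together, (\ref{plotkin}) and (\ref{shorten}) give $A_q(n,d)\le mq^2$. The general theorem of Polak \cite[Theorem 2.2]{Polak} improves this to $A_q(n,d)<mq^2-r$ for each $r\in[q-1]$ satisfying
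\begin{equation}\label{side}
n(n-1-d)(r-1)r<(q-r+1)\bigl(mq(q+r-2)-2r\bigr).
\end{equation}
In Section~\ref{div} we show that (\ref{hyp}) alone implies $A_q(n,d)\le mq^2-q$. This contains Polak's theorem for every $r$. Two observations shorten the proof. Giving a pair of words the weight $g(\lambda-g)$ removes the overcounting of pairs that agree in several columns. And whenever the double count is needed, (\ref{hyp}) already forces $n<m(q-1)$, so that crude linear estimates suffice.

For $A_5(8,6)$ the general theorem gives $70$. Polak \cite[Theorem 3.3]{Polak} reached $65$ with the classification of Kirkman triple systems on $15$ points, a computer search over these systems and their $14$-point subsets, and a second computer check of $900$ cases. In Section~\ref{kirk} we replace all three by linear algebra over $\F_2$ and a small table. His computation also shows that a code of size exactly $65$, if there is one, has each symbol $13$ times in each column. We prove the bound but not this supplementary statement, and we do not treat the results on symmetric nets in \cite{Polak}.

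\begin{table}[ht]
\centering
\begin{tabular}{|l||r|r|l|}\hline
 & upper bound in \cite{Polak} & proved here & where\\\hline
$A_5(8,6)$ & 65 & 65 & Theorem~\ref{65}\\
$A_4(11,8)$ & 60 & \textbf{59} & Corollary~\ref{59}\\
$A_4(12,8)$ & 240 & \textbf{236} & Corollary~\ref{59}\\
$A_3(16,11)$ & 29 & 29 & Remark~\ref{29}\\\hline
\end{tabular}
\caption{Overview. The bold entries improve on the values $60$ and $240$ in Brouwer's tables \cite{Brouwer}.}
\end{table}

The framework is Polak's: blocks, irregular pairs, the divisibility observation, the completion of $14$-blocks, and the plan of counting irregular pairs from both sides. We prove what we use of it. Binary dependencies in Steiner triple systems were related to subsystems by Doyen, Hubaut and Vandensavel \cite{DHV}, and the binary codes of the systems on $15$ points were studied by Tonchev and Weishaar \cite{TW}. The use of self-orthogonal codes to restrict designs is also well established; see Calderbank \cite{Cal}.

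\section{The divisibility argument}\label{div}

Throughout this section we assume (\ref{hyp}), and $C$ is an $(n,d)_q$-code. Put $e:=qd-(n-1)(q-1)$. Then $d=me$ and $e=d-(q-1)(\lambda-1)=n-1-q(\lambda-1)$, so
\begin{equation}\label{par}
(m-1)e=(q-1)(\lambda-1),\quad m(n-1)=mq(\lambda-1)+d,\quad (m-1)(n-1)=(mq-1)(\lambda-1).
\end{equation}
The first equation gives $\lambda\ge1$. By (\ref{hyp}) we have $\lambda\ne1$, so $\lambda\ge2$ and $m\ge2$.

\begin{defn}[Blocks and irregular pairs]
Each column divides $C$ into $q$ \emph{blocks}, according to the symbol in that column. A block $B$ has \emph{deficiency} $t:=mq-|B|$, which is nonnegative by (\ref{plotkin}). It is \emph{full} if $t=0$, and it is a \emph{$k$-block} if $|B|=k$. A pair of distinct words is \emph{irregular} if $0<g(u,v)<\lambda$.
\end{defn}

We start from Plotkin's count, written as an identity. Note that $\binom z2=z(z-1)/2\ge0$ for every integer $z$.

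\begin{proposition}\label{block}
Let $B$ be a block of deficiency $t$ for column $j$, and let $c_{\alpha,i}$ count the words of $B$ with symbol $\alpha$ in column $i$. Then
\begin{equation}\label{id}
\sum_{\{u,v\}\subseteq B,\ u\ne v}\bigl(\lambda-g(u,v)\bigr)+\sum_{i\ne j}\sum_{\alpha\in[q]}\binom{m-c_{\alpha,i}}2=(\lambda-1)\binom t2.
\end{equation}
In particular, if $t\le1$, then $B$ contains no irregular pair and $c_{\alpha,i}\in\{m-1,m\}$ for $i\neq j$. If $t=0$, these $c_{\alpha,i}$ all equal $m$.
\end{proposition}
\begin{proof}
Let $k=|B|$. The first sum is $(\lambda-1)\binom k2-\sum_{i\ne j}\sum_\alpha\binom{c_{\alpha,i}}2$, and
\[
\sum_\alpha\binom{m-c_{\alpha,i}}2=\sum_\alpha\binom{c_{\alpha,i}}2-(m-1)\Bigl(k-\frac{mq}2\Bigr).
\]
By (\ref{par}), the total is $(\lambda-1)\bigl[\binom k2-(mq-1)(k-\frac{mq}2)\bigr]=(\lambda-1)\binom{mq-k}2$. If $t\le1$, every term on the left of (\ref{id}) must vanish.
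\end{proof}

If $B$ is full and $u\in C\setminus B$, it follows that $\sum_{v\in B}g(u,v)=m(n-1)$, which is not a multiple of $\lambda$. This is Polak's observation:
\begin{equation}\label{obs}
\text{each word outside a full block forms an irregular pair with some word in it.}
\end{equation}

\begin{theorem}\label{main}
If \textup{(\ref{hyp})} holds, then $A_q(n,d)\le mq^2-q$. The inequality is strict if $\lambda\nmid n(mq-2)$.
\end{theorem}
\begin{proof}
Let $|C|=mq^2-q$, so that the deficiencies in each column add up to $q$. We claim that $C$ has no full block.

Suppose that $B$ is one. As $|C|>mq$, there is a word $u\in C\setminus B$. By (\ref{par}),
\[
\sum_{v\in B}\bigl(\lambda-g(u,v)\bigr)=\lambda mq-m(n-1)=m(q-e).
\]
This number is nonnegative and is not a multiple of $\lambda$. So $e\le q-1$, and $e\ne q-1$ because that would give $\lambda=m$ in (\ref{par}). Thus $e\le q-2$. Now (\ref{par}) gives $\lambda<m$, whence
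\begin{equation}\label{short}
n=me+\lambda<m(q-1).
\end{equation}
Let $s\ge1$ be the largest number of full blocks in a column, attained in column $1$, say. Let $W$ be the sum of $g(u,v)(\lambda-g(u,v))$ over the ordered pairs $(u,v)\in C^2$ with $u_1\ne v_1$. An irregular pair contributes at least $\lambda-1$, so (\ref{obs}) gives
\[
W\ge(\lambda-1)\,s\,(mq^2-q-mq).
\]
On the other hand, a pair contributes $\lambda-g(u,v)$ once for each block containing it, and these blocks belong to columns $2,\dots,n$. By (\ref{id}), a block accounts for at most $(\lambda-1)t(t-1)\le(\lambda-1)q(t-1)$ if $t\geq1$, and for nothing if $t=0$. In any column, the sum of $t-1$ over the blocks with $t\ge1$ equals the number of full blocks, which is at most $s$. Hence
\[
W\le(n-1)(\lambda-1)\,qs.
\]
The two estimates give $m(q-1)\le n$, contradicting (\ref{short}). This proves the claim.

A larger code would have a full block, and we could delete words outside that block until $mq^2-q$ remain. So $A_q(n,d)\le mq^2-q$. If $|C|=mq^2-q$, the claim shows that all deficiencies equal $1$. Then $C$ has no irregular pair, so for $u\in C$ the number $\sum_{v\ne u}g(u,v)=n(mq-2)$ is a multiple of $\lambda$.
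\end{proof}

\begin{corollary}\label{59}
$A_4(11,8)\le59$ and $A_4(12,8)\le236$.
\end{corollary}
\begin{proof}
For $(n,d)_q=(11,8)_4$ we have $m=4$, and $\lambda=3$ divides neither $40$ nor $154$. The second bound follows by (\ref{shorten}).
\end{proof}

\begin{remark}\label{29}
The last step in the proof of Theorem~\ref{main} is the count by which Polak proved $A_3(16,11)\le29$. We recall it for completeness. In a $(16,11)_3$-code, eleven words of one block would have at least $15\cdot15>4\binom{11}2$ agreements in the other columns. Ten words have at least $15\cdot12=4\binom{10}2$, so there equality holds. A code of size $30$ thus has only $10$-blocks and no irregular pair, although $5\nmid16\cdot9$.
\end{remark}

\section{Kirkman triple systems and $A_5(8,6)$}\label{kirk}

Now let $C$ be an $(8,6)_5$-code, so that $m=3$ and $\lambda=2$. A pair is irregular when $g(u,v)=1$. Blocks of size $15$ are covered by (\ref{obs}), and we need a substitute for blocks of size $14$.

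\begin{defn}[Exceptional word]
Let $B$ be a $14$-block. A word of $C\setminus B$ is \emph{exceptional} for $B$ if it forms no irregular pair with a word of $B$.
\end{defn}

Let $B$ be a $14$-block for column $8$. By Proposition~\ref{block}, two words of $B$ agree in exactly one of the columns $1,\dots,7$. In each of these columns one \emph{rare} symbol occurs twice in $B$, and the others occur three times. A word of $B$ has $13=7\cdot2-1$ agreements there with the rest of $B$, so
\begin{equation}\label{rare}
\text{each word of a $14$-block carries exactly one rare symbol.}
\end{equation}
Let $\beta\in[5]^7$ consist of the rare symbols, and call the elements of $P:=B\cup\{\beta\}$ \emph{points}. The three points with a given symbol in a given column $i\le7$ form a \emph{line}. Two points lie on exactly one line, and the five lines of a column form a \emph{class}, which partitions $P$. (This is a Kirkman triple system.)

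We regard a word of $C\setminus B$ as a set of seven lines, one from each class. Then:
\begin{enumerate}[(a)]
\item three lines lie together in at most one word;
\item if $u$ is exceptional, each point other than $\beta$ is on $0$ or $2$ lines of $u$. There are $21$ incidences, so $\beta$ is on an odd number.
\end{enumerate}
We treat sets as vectors over $\F_2$, with $\langle x,y\rangle:=|x\cap y|\bmod2$. For $T\subseteq P$, let $\partial T$ be the set of lines meeting $T$ in an odd number of points. By (b), an exceptional word $u$ satisfies
\begin{equation}\label{star}
\langle u,\partial T\rangle=1\iff\beta\in T.
\end{equation}
Let $E$ be the space of sets of lines having an even number of lines in each class. It has dimension $28$, and the form is nondegenerate on it. Orthogonal complements are taken in $E$. A subspace is \emph{doubly even} if the sizes of all its members are multiples of $4$.

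\begin{proposition}\label{gauss}
A doubly even subspace of $E$ has dimension at most $13$.
\end{proposition}
\begin{proof}
This is the usual Gauss sum argument. A doubly even subspace $Y$ lies in $Y^\perp$, so the only case to exclude is $Y=Y^\perp$. Put $\chi(x):=(-1)^{|x|/2}$. Then $\chi(x+y)=\chi(x)(-1)^{\langle x,y\rangle}$ for $y\in Y$, so $\chi$ sums to zero on every coset of $Y$ other than $Y$. Hence $\sum_{x\in E}\chi(x)=|Y|>0$. But class by class this sum equals $(1-10+5)^7<0$.
\end{proof}

The space $U:=\{\partial T: |T|\text{ even}\}\subseteq E$ is spanned by the sets $\partial\{v,\beta\}$ with $v\in B$. These have size $12$ and are mutually orthogonal, so $U$ is doubly even. The even subsets of $P$ form a space of dimension $14$, so $K:=\ker\partial$ is nonzero.

A nonempty $A\in K$ meets each line in $0$ or $2$ points. The seven lines through one of its points show that $|A|=8$. The line through two points of $P\setminus A$ misses $A$, and exactly one line of each class misses $A$. So
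\begin{equation}\label{fano}
\text{$P\setminus A$ is a Fano plane with one line in each class.}
\end{equation}

\begin{proposition}\label{20}
A $14$-block has at most $20$ exceptional words.
\end{proposition}
\begin{proof}
We may assume that there is an exceptional word. Then no member of $K$ contains $\beta$, by (\ref{star}). Below, $u$ and $u'$ denote exceptional words.

\medskip\noindent\textbf{Case 1: $K=\{\emptyset,A\}$.}
Call the seven lines in $F:=P\setminus A$ \emph{inner} and the others \emph{outer}. An outer line has one point in $F$ and two in $A$. A point $p\in F$ is on three inner lines, its \emph{pencil}, and on one outer line in each of the other four classes. The four inner lines missing $p$ form a \emph{quadrilateral}. The pencils span a Hamming code $H$ of dimension $4$, consisting of $\emptyset$, the pencils, the quadrilaterals and the set of all inner lines. The quadrilaterals span its dual.

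Let $J(x)$ be the set of inner lines in $x$. Clearly $J(U)=H$. For a quadrilateral $Q$, let $Q^*$ consist of the $16$ outer lines in the classes of $Q$. Then $\langle Q^*,x\rangle=\langle Q,J(x)\rangle$ for $x\in E$. So $Q^*\in U^\perp$, and $U$ and $Q^*$ span a doubly even space. Since $\dim U=13$, Proposition~\ref{gauss} forces $Q^*\in U$. Consequently $J(U^\perp)=H$. By (\ref{star}) we have $u+u'\in U^\perp$, so
\[
\text{the sets $J(u)$ all lie in one coset of $H$.}
\]

\emph{Suppose this coset is $H$.} If $J(u)$ were the quadrilateral missing $p$, it would cover the other points of $F$ twice. The three outer lines of $u$ would miss $p$, so by (b) they would all pass through $\beta$. They would then cover six points of $A$ once each, against (b). So, again by (b), $J(u)$ is empty or is the pencil of $\beta$. By (a), the latter occurs at most once.

The words with $J(u)=\emptyset$ lie in one coset of $N:=\{x\in U^\perp:J(x)=\emptyset\}$, which has dimension $15-4=11$. Let $T_0\ni\beta$ be the complement in $F$ of an inner line. The sets $\partial S$ and $\partial(S\cup T_0)$, with $S\subseteq A$ of even size, form a subspace $N_0\subseteq N$ of dimension $7$.

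Suppose that $u\ne u'$ and $u+u'=\partial T\in N_0$, with $T=S$ or $T=S\cup T_0$. By (a), $|u+u'|\in\{10,12,14\}$, so it is $12$. Then $u$ has six lines in $\partial T$, and (\ref{star}) gives $T=S$. From $12=|S|(8-|S|)$ we may take $|S|=2$, replacing $S$ by $A\setminus S$ if necessary. But by (b) at most four lines of $u$ meet two points of $A$. This contradiction shows that at most $|N/N_0|=16$ words have $J(u)=\emptyset$. The total is at most $17$.

\smallskip
\emph{Otherwise the coset is $\{\ell_0\}+H$} for an inner line $\ell_0$, since $H$ is perfect. We sort the words by $|J(u)|$.
\begin{itemize}
\item $|J(u)|\ge3$. Such a member of the coset is one of four triangles, or $\ell_0$ together with the pencil of a point off $\ell_0$, or a set containing two pencils. By (b), only the pencil of $\beta$ can occur. By (a), there are at most $5$ words if $\beta\notin\ell_0$, and at most $4$ if $\beta\in\ell_0$.

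\item $|J(u)|=2$. Here $J(u)=\{\ell,\ell'\}$ consists of the other two inner lines through some $z\in\ell_0$. By (a), two words with the same pair share no outer line. Fix $w\in\ell\setminus\{z,\beta\}$. By (b), $u$ contains one of the three outer lines through $w$ outside the class of $\ell'$. If $\beta\in\ell_0\setminus\{z\}$, it also contains one of the two outer lines through $\beta$ outside the classes of $\ell$ and $\ell'$. This gives at most $9$ words if $\beta\notin\ell_0$, and at most $3+2+2=7$ if $\beta\in\ell_0$.

\item $J(u)=\{\ell_0\}$. These words agree in the column of $\ell_0$, and they avoid one symbol in each other column, including column $8$. So they form a $(7,6)_4$-code, and by (\ref{plotkin}) there are at most $8$. If $\beta\notin\ell_0$, there are at most $6$. Indeed, each then uses one of three outer lines through $\beta$, so among seven words three would share a line. The seven words would have at least $4$ agreeing pairs in that column and at least $3$ in each of six others, but $22>\binom72$.
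\end{itemize}
The total is at most $5+9+6=20$ or $4+7+8=19$.

\medskip\noindent\textbf{Case 2: $\dim K\ge2$.}
We exhibit $20$ triples of lines such that every exceptional word contains one of them. By (a), this suffices.

Two nonempty members of $K$ and their sum all have size $8$. So they are the pairwise unions of three disjoint $4$-sets $G_1,G_2,G_3$. The remaining three points include $\beta$ and form a line $L$, the intersection of the Fano planes $L\cup G_i$ given by (\ref{fano}). Call the other six lines of each plane \emph{short}. The remaining $16$ lines are \emph{long}; each has one point in every $G_i$. The class of $L$ has four long lines. Each other class has two long lines and one short line from each plane.

\emph{Coordinates.} The long lines form a Latin square of order $4$, and the class of $L$ supplies a transversal. Up to relabelling, the only Latin squares of order $4$ are the addition tables of $\mathbb Z_4$ and $\F_4$, and the first has no transversal \cite{Handbook}. So we can identify each $G_i$ with $\F_4=\{0,1,\omega,\omega^2\}$ such that the long lines form
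\[
V:=\{x\in\F_4^3:x_1+x_2+x_3=0\},
\]
with $0$ in the class of $L$. Two long lines are disjoint exactly when their difference is a nonzero vector of $\Lambda:=\F_4(1,\omega,\omega^2)$ or of $\Lambda':=\F_4(1,\omega^2,\omega)$.

Label $L$ by $\F_4^*$. The short line through $y,y'\in G_i$ meets $L$ in a point $\gamma_i(y+y')$, where $\gamma_i$ is a permutation of $\F_4^*$. With $\gamma_i(0):=0$, each $\gamma_i$ is additive. We choose the labels so that $\gamma_1$ is the identity, and put $\varepsilon(x):=\sum_i\gamma_i(x_i)$ for $x\in V$.

Let $\delta\in V$ be the sum of the long lines of $u$. By (b), $\delta_i$ is the sum of the values $y+y'$ over the short lines of $u$ in plane $i$. So $\varepsilon(\delta)$ is the sum of the points in which the short lines of $u$ meet $L$. The points of $L$ add up to $0$, so (b) gives
\begin{equation}\label{eps}
\varepsilon(\delta)=\beta\ne0.
\end{equation}

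\emph{Types.} The class of $L$ has \emph{type} $0$. The type $\tau$ of any other class is the difference of its two long lines. A line has the type of its class. The short line of such a class in plane $i$ has $y+y'=\tau_i$. Its three short lines meet $L$ in distinct points, so $\varepsilon(\tau)=0$.

Among the six nonzero types, each element of $\F_4^*$ occurs twice in each coordinate. Any two nonzero vectors $\tau\in\Lambda$ and $\tau'\in\Lambda'$ agree in some coordinate, and no third possible type agrees with them there. So their multiplicities add up to $2$. If types from both spaces occurred, then all six vectors would occur and $\varepsilon$ would vanish on $V$, against (\ref{eps}). By symmetry we may assume that each nonzero vector of $\Lambda$ is the type of two classes.

For $y\ne0$, the points $y$, $\gamma_2(\omega y)$, $\gamma_3(\omega^2y)$ are now distinct. A permutation of $\F_4^*$ without fixed points is a multiplication, so $\gamma_2$ and $\gamma_3$ are multiplications. Thus $\varepsilon$ is $\F_4$-linear, with kernel $\Lambda$.

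The two classes of type $\tau\neq0$ have complementary short pairs in every $G_i$. Their four long lines are therefore pairwise disjoint. Since two of them differ by $\tau$, they form a coset $V_\tau$ of $\Lambda$. The class of $L$ takes the last coset, $V_0=\Lambda$. The map $\tau\mapsto V_\tau$ is a bijection between Klein four-groups that fixes zero, so it is additive. Define $a\in\Lambda\setminus\{0\}$ by $V_a=\varepsilon^{-1}(\beta)$, and write $\Lambda=\{0,a,b,c\}$.

Let $\eta_i$ be the sum of the types of the short lines of $u$ in plane $i$. It is the unique vector of $\Lambda$ with $i$th coordinate $\delta_i$. The types of all seven lines of $u$ add up to $0$, and by (\ref{eps}) those of the long lines add up to $a$. So $\eta_1+\eta_2+\eta_3=a$.

By (\ref{eps}), replacing $u$ by $u'$ changes $\delta$ by some $\xi\in\Lambda$. This adds $\xi$ to each $\eta_i$ and hence to their sum, so $\xi=0$. Thus the $\eta_i$ do not depend on $u$. They are also distinct: if $\eta_i=\eta_j$ with $i\neq j$, then $\delta+\eta_i\in V$ has two zero coordinates, so $\delta=\eta_i\in\Lambda$, against (\ref{eps}). After renumbering the planes, $(\eta_1,\eta_2,\eta_3)=(0,b,c)$.

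\emph{The triples.} Each plane has two short lines of each nonzero type. Let $O_i$ be the set of types of which $u$ has exactly one short line in plane $i$. Its sum is $\eta_i$, so
\[
O_1\in\{\emptyset,\{a,b,c\}\},\qquad O_2\in\{\{b\},\{a,c\}\},\qquad O_3\in\{\{c\},\{a,b\}\}.
\]
\begin{itemize}
\item If $O_1=\{a,b,c\}$, the three lines in plane $1$ are not concurrent, by (b). They form one of the $4$ triangles on $G_1$.
\item If $(O_1,O_2,O_3)=(\emptyset,\{b\},\{c\})$, then $u$ has an even number of short lines. By (b) on $G_1$, it has an even number of long lines. So it contains $L$, a line of type $b$ in plane $2$ and a line of type $c$ in plane $3$. This gives $4$ triples.
\item In each of the three other cases, $O_2$ and $O_3$ have a common type. The two corresponding lines lie in different classes, which leaves $2$ choices. A further member of $O_2$ or $O_3$ gives a third line, with $2$ choices. This gives $3\cdot4$ triples.
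\end{itemize}
Altogether there are $20$ triples.
\end{proof}

\begin{theorem}\label{65}
$A_5(8,6)\le65$.
\end{theorem}
\begin{proof}
Suppose that $|C|=66$. The deficiencies in each column add up to $9$, so each column has a block of size $14$ or $15$. Let $x_j$ and $y_j$ count the irregular pairs that agree and disagree, respectively, in column $j$. An irregular pair agrees in exactly one column, so
\begin{equation}\label{balance}
\sum_{j=1}^8(y_j-7x_j)=0.
\end{equation}

By (\ref{id}) and $\binom z2\ge\max(0,z-1)$, a block of deficiency $t$ contains at most $\binom t2-7\max(0,t-5)$ irregular pairs. For $t=0,\dots,9$ these numbers are
\[
0,\ 0,\ 1,\ 3,\ 6,\ 10,\ 8,\ 7,\ 7,\ 8.
\]
Call a $10$-block \emph{special} if it contains $10$ irregular pairs. By (\ref{id}), a special block meets every block of every other column in exactly two words. A column has at most one special block.

To bound $y_j$, list the blocks of size at least $14$ in column $j$ by decreasing size. A word outside the first $i$ of them forms an irregular pair with a word of the $i$th. This holds without exception for a $15$-block, by (\ref{obs}), and with at most $20$ exceptions for a $14$-block, by Proposition~\ref{20}. We add up these pairs. If there are four $14$-blocks and no $15$-block, we use instead $y_j\ge4(52-20)/2$. Table~\ref{cols} gives the outcome for a column without a special block. A special block lowers the last entry of a row by at most $7$.

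\begin{table}[ht]
\centering
\begin{tabular}{cc|cr|l|c}
$15$-blocks & $14$-blocks & worst deficiencies & $x_j\le$ & $y_j\ge$ & $y_j-7x_j\ge$\\\hline
0 & 1 & $1,2,2,2,2$ & 4 & $32$ & 4\\
0 & 2 & $1,1,2,2,3$ & 5 & $32+18$ & 15\\
0 & 3 & $1,1,1,2,4$ & 7 & $32+18+4$ & 5\\
0 & 4 & $1,1,1,1,5$ & 9 & $64$ & 1\\
1 & 0 & $0,2,2,2,3$ & 6 & $51$ & 9\\
1 & 1 & $0,1,2,2,4$ & 8 & $51+17$ & 12\\
1 & $\ge2$ & $0,1,1,2,5$ & 10 & $51+17+3$ & 1\\
2 & any & $0,0,1,4,4$ & 12 & $51+36$ & 3\\
$\ge3$ & any & $0,0,0,4,5$ & 15 & $51+36+21$ & 3
\end{tabular}
\caption{Irregular pairs for a column without a special block.}\label{cols}
\end{table}

If $C$ has at most one special block, the sum in (\ref{balance}) is at least $8-7>0$. Otherwise take two special blocks, and let $v,v'$ be their two common words. Consider any of the other six columns. It has no $15$-block, since that would meet a special block in three words. The words $v$ and $v'$ lie in different blocks of this column. Neither is a $14$-block, since $v$ or $v'$ would carry two rare symbols, against (\ref{rare}). So the column falls under the first three rows of Table~\ref{cols}, and has no $10$-block. The sum in (\ref{balance}) is then at least $6\cdot4-2\cdot6>0$. Both cases contradict (\ref{balance}).
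\end{proof}

By (\ref{shorten}), we also recover the following bounds from \cite{Polak}.

\begin{corollary}
$A_5(8+i,6)\le65\cdot5^i$ for $i=1,2,3$.
\end{corollary}

\end{document}
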